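# Homological projective duality for $\mathsf S_k^*$ and $\mathsf T_r$: the exact range of pairs of ranks, in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all pairs $(k,r)$ for which the symmetric determinantal locus $\mathsf S^*_k$ and the double symmetric determinantal locus $\mathsf T_r$ of size $n+1$ have homologically projectively dual noncommutative resolutions. They are exactly the pairs with $k+r\ge n+2$. The ranks need not be complementary, and the characteristic may be two. This includes both families of dualities proposed by Hosono and Takagi. The Lefschetz decompositions come from explicit full exceptional collections.

## 1. Introduction

The ground field $\Bbbk$ is algebraically closed, of any characteristic. Let $V$ be a vector space of dimension $N=n+1$, let $E=\mathsf S^2V^*$ be the space of quadratic forms on $V$, and put $e=\dim E$. The dual $E^*$ consists of the symmetric bilinear forms on $V^*$. For $1\le k\le N$, let $\mathsf S_k^*\subset\check{\mathbb P}=\mathbb P(E^*)$ be the locus of rank at most $k$. Over its rank $k$ part $j:\mathsf S_k^\circ\hookrightarrow \mathsf S_k^*$, the images of the forms give a subbundle $\mathcal F\subset V\otimes\mathcal O$.

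For $2\le r=2s\le N$, take a nondegenerate quadratic space $(Q,q)$ of dimension $r$ and set
$$W=\operatorname{Hom}(V,Q),\qquad R=\Bbbk[W],\qquad \mathsf T_r=\operatorname{Proj}R^{SO(Q)}.$$
Every $y$ with $q\circ y=0$ is unstable, so $y\mapsto q\circ y$ gives a finite morphism $\mathsf T_r\to\mathbb P(E)$. Over $\mathbb C$, this is the double cover of the locus of quadrics of rank at most $r$ studied in [HT2].

Hosono and Takagi [HT1] proposed two families of homological projective dualities (HPD) between noncommutative resolutions of these varieties. The first, suggested by Calabi–Yau linear sections, has $k=n+2-r$. The second, suggested by linear duality, has $k=n+1-r/2$. As evidence they constructed Lefschetz collections over $\mathbb C$ for $k=2$, $r=4$, $n=3,4$, and showed that those on $\mathsf S_2^*$ decompose a categorical resolution. Both families lie in a larger range, which we determine.

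**Theorem 1.1.** *$\mathsf S^*_k$ and $\mathsf T_r$ have noncommutative resolutions which are HPD to each other if and only if $k+r\ge n+2$.*

The definitions are in §2.2. To describe the dual pairs, put $m=(k+r)/2-1$. Call a vector $(x_1,\dots,x_s)$ *normal* if
$$0<x_1<\dots<x_{s-1}<|x_s|\qquad\text{or}\qquad 0<x_1<\dots<x_{s-1},\ x_s=0 .$$
Let $\Lambda$ be the set of normal vectors with entries in $(m+\mathbb Z)\cap[-m,m]$. For $x\in\Lambda$ define
$$z(x)=\sum_{|x_a|\ge N-m}|x_a|,\qquad l(x)=\begin{cases}sN-\lfloor z(x)\rfloor& x_s\ge0,\\ sN-\lceil z(x)\rceil& x_s<0.\end{cases}$$

**Theorem 1.2.** *Suppose $k+r\ge n+2$. There are HPD noncommutative resolutions $(\mathsf S_k^*,\mathscr A)$ and $(\mathsf T_r,\mathscr B)$ with the following properties.*

1. *If $k\le n$, then $\mathscr A=j_*\mathcal End\big(\wedge^\bullet(\mathcal F^{*\oplus s})\big)$. If $k$ is even, then $\mathscr B$ is the endomorphism algebra of a reflexive sheaf.*
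2. *$D^b(\mathsf T_r,\mathscr B)$ has a full exceptional Lefschetz collection $\{\mathcal E_x(i): x\in\Lambda,\ 0\le i<l(x)\}$.*
3. *The $i$-th block of the dual Lefschetz decomposition of $D^b(\mathsf S_k^*,\mathscr A)$ has a full exceptional collection with $\#\{x: i<e-l(x)\}$ members.*

| $(n,k,r)$ | lengths $l(x)$ | dual lengths $e-l(x)$ |
|---|---|---|
| $(2,2,2)$ | $3,3,3$ | $3,3,3$ |
| $(3,2,4)$ | $8,6,6,6$ | $2,4,4,4$ |
| $(4,2,4)$ | $10,10,10,10$ | $5,5,5,5$ |
| $(5,3,6)$ | $16,15,15,14,12,12,12,12$ | $5,6,6,7,9,9,9,9$ |

The first three rows give the shapes found in [HT1, §3.5, §5.8]. The last row belongs to the second family. For odd $k$ the algebra $\mathscr B$ is built from spin representations and carries a Brauer twist, as already happens for $k=1$ in [K2]. We do not claim that the twist can be removed, or that the resolutions are crepant when $k+r>n+2$.

The closest earlier work is in characteristic zero. Kuznetsov [K2] treated $k=1$. Rennemo [R] treated $k=2$, describing the dual by equivariant Clifford modules and identifying it with a double cover over the strata of small corank. Hori's duality of gauge theories [H] predicts the boundary case $k+r=n+2$. Rennemo and Segal [RS] proved its analogue for Pfaffians of odd size, and expected their method to apply to quadratic forms. Our emphasis is on what lies beyond that prediction: non-complementary ranks, the converse, and arbitrary characteristic.

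Several ideas are borrowed. The algebra $\mathscr B$ and the proof that it has finite global dimension follow Špenko and Van den Bergh [SV1]; see also [SV2]. Extending a generic identification by the Cohen–Macaulay property is the strategy of [RS]. The passage between graded modules, sheaves and singularity categories follows Orlov [O], and the Clifford kernel in §5.3 is that of [K2]. The main new step is Theorem 3.3, which produces the lengths $l(x)$.

## 2. Basic results

"Generated" always means generated as a thick subcategory.

### 2.1. Borel–Weil–Bott theory in arbitrary characteristic

Let $G=\operatorname{Spin}(Q)$. Write $Q=L\oplus L^*$ with isotropic summands, the maximal torus acting on $L^*$ with weights $\varepsilon_1,\dots,\varepsilon_s$. Let $\mathbf P$ be the stabilizer of $L$, and $\mathbf B\subset\mathbf P$ the Borel subgroup of negative roots. Let $\sigma$ be the reflection of $Q$ that changes the sign of $\varepsilon_s$. It acts on $G$ and $W$, preserving $\mathbf B$ and the map $W\to E$.

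We write $\operatorname{tr}\xi=\sum\xi_a$, $|\xi|=\sum|\xi_a|$, $\rho=(s-1,\dots,0)$, and
$$\Gamma=(\tfrac k2+\mathbb Z)^s,\qquad \Pi=\Gamma\cap[-\tfrac k2,\tfrac k2]^s,\qquad H[\xi]=R\operatorname{Ind}_{\mathbf B}^G(\xi-\rho).$$
For dominant $\mu$ put $\nabla(\mu)=H[\mu+\rho]$. Let $\Pi^+$ be the set of dominant weights in $\Pi$. A *$\Pi$-module* is a module all of whose weights lie in $\Pi$. We use the following facts from [J].

**(F1)** If $\operatorname{Ext}^\bullet_{\mathbf B}(M,\mu)\neq0$, then $M$ has a weight $\chi\ge\mu$ (II.4.10). Hence $\operatorname{Ext}_G^\bullet(M,\nabla(\mu))\ne0$ forces such a weight, and then $|\chi|\ge|\mu|$. The $\nabla(\mu)$ form an exceptional collection, and so do the Weyl modules.

**(F2)** Modules with a good filtration have no higher cohomology and are closed under tensor products (II.4.13, II.4.21).

**(F3)** The $\Pi$-modules are the modules over the generalized Schur algebra $S(\Pi)$, with the same Ext groups. The sum $\Theta$ of the indecomposable tilting modules with highest weights in $\Pi^+$ is a tilting generator of $D^b(S(\Pi))$ (II.A, II.E).

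**(F4)** Let $\mathbf L$ be a standard Levi subgroup with Weyl group $\mathfrak W$. The composition factors of $R^\bullet\operatorname{Ind}_{\mathbf B}^{\mathbf{LB}}(\xi-\rho)$ have highest weights $\lambda$ with $\lambda+\rho\in\operatorname{conv}(\mathfrak W\xi)$. If $\xi$ is $\mathbf L$-regular, the factor with $\lambda+\rho\in\mathfrak W\xi$ occurs exactly once (II.6.13–6.16).

The triangularity in (F4), followed by induction from $\mathbf{LB}$ to $G$, gives our substitute for Bott's theorem.

**Lemma 2.1.** *Let $\xi\in\Gamma$, and let $\Xi$ be any set of representatives of the regular $\mathfrak W$-orbits in $\Gamma\cap\operatorname{conv}(\mathfrak W\xi)$. Then $H[\xi]$ lies in the category generated by the $H[\xi']$, $\xi'\in\Xi$.*

Each regular orbit of a Weyl group of type $D$ contains exactly one normal vector.

**Lemma 2.2.** *For each $c$, the objects $H[x]$ with $x\in\Lambda$ and $|x|=c+|\rho|$, suitably ordered, form a full exceptional collection in $\langle\nabla(\mu):\mu\in\Pi^+,\ |\mu|=c\rangle$.*

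*Proof.* Suppose $\lambda\le\mu$ are dominant, $|\lambda|=|\mu|$ and $\mu_s>0$. Then $\operatorname{tr}\sigma\lambda\le\operatorname{tr}\sigma\mu<|\lambda|$, so $\lambda_s>0$. Thus the three parts with $\mu_s=0$, $\mu_s>0$ and $\mu_s<0$ are semiorthogonal. The last two are exchanged by $\sigma$.

For the first part take $\mathbf L$ of type $GL_{s-1}\times GL_1$, and for the second take $\mathbf L$ of type $GL_s$. Within each part,
$$\operatorname{RHom}_G(\nabla(\mu),\nabla(\lambda))=\operatorname{RHom}_{\mathbf{LB}}(\nabla(\mu),\nabla_{\mathbf L}(\lambda))=\operatorname{RHom}_{\mathbf L}(\nabla_{\mathbf L}(\mu),\nabla_{\mathbf L}(\lambda)).$$
Indeed, the other weights of $\nabla(\mu)$ and the higher cohomology of the unipotent radical contribute only nontrivial characters of the centre of $\mathbf L$.

The weights in each part form a saturated set for $\mathbf L$. So the Weyl modules of $\mathbf L$ with these highest weights induce to a full exceptional collection of that part. By Serre duality, the induced objects are the $H[x]$, up to shifts. ∎

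### 2.2. Noncommutative resolutions and HPD

Let $W^\circ$ consist of the maps whose image is orthogonal to no nonzero isotropic vector. By the Hilbert–Mumford criterion, this is the stable locus. Its complement has codimension at least $N-r+2\ge2$. The image of $y\in W^\circ$ is either $Q$ or $v^\perp$ with $q(v)\ne0$. The subgroup scheme of $O(Q)$ fixing $v^\perp$ pointwise is the constant group generated by the reflection in $v$. So $SO(Q)$ acts freely on $W^\circ$, which is a principal bundle over the cone over a smooth open set $\mathsf T_r^\circ\subset \mathsf T_r$.

A *noncommutative resolution* of $\mathsf T_r$ (resp. $\mathsf S_k^*$) is a coherent torsion-free sheaf of algebras of finite global dimension which is Azumaya over $\mathsf T_r^\circ$ (resp. $\mathsf S_k^\circ$).

Let $\mathcal B=D^b(\mathsf T_r,\mathscr B)$ have a Lefschetz decomposition $\langle\mathcal B_0,\mathcal B_1(1),\dots\rangle$, with admissible blocks $\mathcal B_0\supset\mathcal B_1\supset\cdots$. Let $\delta:\mathbf H\to\mathsf T_r\times\check{\mathbb P}$ be the universal hyperplane section. We write $\mathcal C_{\check{\mathbb P}}$ for the category generated by external products of a category $\mathcal C$ with $D^b(\check{\mathbb P})$. The *HPD category* is
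$$\mathcal B^\natural=\{F\in D^b(\mathbf H,\mathscr B):\delta_*F\in(\mathcal B_0)_{\check{\mathbb P}}\}.$$
It is the right orthogonal of the categories $\delta^*(\mathcal B_i(i)_{\check{\mathbb P}})$, $i\ge1$. We say that $(\mathsf S_k^*,\mathscr A)$ is *HPD* to $(\mathsf T_r,\mathscr B)$ if there is a $\check{\mathbb P}$-linear equivalence $D^b(\mathsf S_k^*,\mathscr A)\simeq\mathcal B^\natural$.

Suppose there are fewer than $e$ nonzero blocks. By the main theorem of HPD ([K1, Thm. 6.3]; over any base, [P, §§7–8]), $\mathcal B^\natural$ has a dual Lefschetz decomposition, with respect to which its dual is $\mathcal B$. Its $i$-th block has a semiorthogonal decomposition into copies of
$$\mathcal B_{a+1}^\perp\cap\mathcal B_a,\qquad 0\le a\le e-2-i.\tag{2.1}$$

## 3. Lefschetz collection in $D^b(\mathsf T_r,\mathscr B)$

From here through §5.3 we assume $k+r\ge N+1$. Thus $m+1\le N\le 2m+1$.

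### 3.1. The resolution $\mathscr B$

For graded modules put $M\langle t\rangle_d=M_{d+t}$, rounding a half-integer $t$ down. The hyperplane twist is $(1)=\langle2\rangle$. We write $\underline{\operatorname{RHom}}$ for the sum of $\operatorname{RHom}$ over all degree shifts.

Inside the bounded derived category of finitely generated graded $G$-equivariant $R$-modules, let $\widehat{\mathcal D}$ be generated by the objects $\Theta\otimes R\langle t\rangle$. Put
$$B=\operatorname{Hom}_G(\Theta,\Theta\otimes R).$$
This algebra is finite over $R^G$, hence over $\Bbbk[E]$.

**Proposition 3.1.** *$B$ has finite global dimension, and $\widehat{\mathcal D}\simeq D^b(\operatorname{gr}B)$.*

*Proof.* For $s\ge2$, the module $\mathsf S^dQ^*/q\,\mathsf S^{d-2}Q^*$ is the space of sections of $\mathcal O(d)$ on the quadric, namely $\nabla(d\varepsilon_1)$. By (F2), $R$ has a good filtration. This is trivially so for $s=1$. Hence $\Theta\otimes R$ has no higher self-extensions, and $\widehat{\mathcal D}$ is the category of perfect complexes of graded $B$-modules.

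We claim that $\operatorname{RHom}_G(\Theta,\nabla(\mu)\otimes R)$ is perfect for every dominant $\mu\in\Gamma$. We use induction on $|\mu|$. Applying $\sigma$ if necessary, we may assume $\mu_1>k/2$.

The linear forms in $R$ of weight $-\varepsilon_1$ span a $\mathbf B$-stable space of dimension $N$. Let $R'$ be the quotient of $R$ by these forms. All weights of $R'$ have nonnegative first entry, so $\operatorname{RHom}_{\mathbf B}(\Theta,\mu\otimes R')=0$ by (F1). The Koszul resolution of $R'$ therefore reduces the claim to the objects
$$H[\mu+\rho-p\varepsilon_1]\otimes R,\qquad 1\le p\le N.$$
Since $p<2(\mu_1+s-1)$, Lemma 2.1 reduces these to weights $\lambda$ with $|\lambda|<|\mu|$. This proves the claim.

By (F3), every simple graded $B$-module is a shift of $\operatorname{RHom}_G(\Theta,J)$ for some $J\in D^b(S(\Pi))$, on which $R_{>0}$ acts by zero. The Koszul resolution of $J$ over $R$ shows that this module is perfect. ∎

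Call a graded $G$-module *even* if $d+\lfloor\operatorname{tr}\chi\rfloor$ is even whenever a weight $\chi$ occurs in degree $d$. The even objects form a subcategory $\mathcal D$, and $\widehat{\mathcal D}=\mathcal D\oplus\mathcal D\langle1\rangle$.

Shift the summand of $\Theta$ of highest weight $\mu$ by $\langle\operatorname{tr}\mu\rangle$. Then $B$ lies in even degrees and defines a sheaf of algebras $\mathscr B$ on $\mathsf T_r$. Let $\gamma$ denote the quotient by complexes of $B$-modules with finite-dimensional cohomology. Then
$$\gamma\mathcal D=\mathcal B:=D^b(\mathsf T_r,\mathscr B).$$

By §2.2, $\mathscr B$ is the direct image from $\mathsf T_r^\circ$ of the Azumaya algebra associated with $\operatorname{End}\Theta$. So it is a noncommutative resolution. For even $k$, the module $\Theta$ is a representation of $SO(Q)$, and $\mathscr B$ is the endomorphism algebra of the corresponding reflexive sheaf.

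### 3.2. Homological properties of the objects $F_x$

For $\mu\in\Pi^+$ and $x\in\Lambda$ set
$$P_\mu=\nabla(\mu)\otimes R\langle|\mu|\rangle,\qquad F_x=H[x]\otimes R\langle|x|-|\rho|\rangle .$$

**Lemma 3.2.** *The $P_\mu$ and the $F_x$ are two full exceptional collections of one category $\widehat{\mathcal C}$. The categories $\widehat{\mathcal C}\langle t\rangle$, $t\in\mathbb Z$, form a semiorthogonal decomposition of $\widehat{\mathcal D}$.*

*Proof.* With $d=|\lambda|-|\mu|+t$ we have
$$\operatorname{RHom}(P_\mu,P_\lambda\langle t\rangle)=\operatorname{RHom}_G(\nabla(\mu)\otimes R_d^*,\nabla(\lambda)).$$
By (F1) this vanishes unless $|\lambda|\le|\mu|+d$, that is, unless $t\ge0$. For $t=0$ it vanishes if $|\lambda|<|\mu|$, and it equals $\operatorname{RHom}_G(\nabla(\mu),\nabla(\lambda))$ if $|\lambda|=|\mu|$. Now apply Lemma 2.2. ∎

The symbols $\widehat{\mathcal D}_{\le0}$, $\widehat{\mathcal D}_{\ge0}$, etc. refer to this decomposition. Let $\mathbb D$ be graded Grothendieck duality over $\Bbbk[E]$, normalized to be the linear dual on finite-dimensional modules. By Proposition 3.1 there is an autoequivalence $\nu$ of $\widehat{\mathcal D}$ with
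$$\mathbb D\,\underline{\operatorname{RHom}}(F,F')\simeq\underline{\operatorname{RHom}}(F',\nu F).$$
It is the composite of the dualities $\underline{\operatorname{RHom}}_B(-,B)$ and $\mathbb D$, and it commutes with $\sigma$.

**Theorem 3.3.** *The category $\nu^{-1}\widehat{\mathcal D}_{\le0}$ is generated by the objects $F_x\langle t\rangle$ with $x\in\Lambda$ and $t\le rN-2z(x)$.*

The proof needs three lemmas. Let
$$\widehat U=\{y\in W: V\to Q/L\text{ is onto}\}/\mathbf P .$$
The unipotent radical of $\mathbf P$ is $\wedge^2L$. Hence $\widehat U$ is a vector bundle $\pi:\widehat U\to\operatorname{Gr}(N-s,V)$, whose fibre over $K$ is the space of quadratic forms vanishing on $K$. It is proper over $E$, and its projectivization is the variety $\mathsf U_r$ of [HT2].

Representations of $\mathbf P$ give bundles on $\widehat U$. Those with half-integral weights are first twisted by the character $\sqrt{\det L}$, which does not affect morphisms. A Levi module whose weights have trace $c$, shifted by $\langle c\rangle$, gives a pull-back from the Grassmannian.

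**Lemma 3.4.** *Let $M$ be a finite-dimensional $\mathbf P$-module whose weights have integral entries, all at least $s-N$. Then $R\Gamma(\mathbf P,M\otimes R)\to R\Gamma(\widehat U,M)$ is an isomorphism.*

*Proof.* Put $R^+=\Bbbk[\operatorname{Hom}(V,L^*)]$, and let $Y$ be the locus of non-surjective maps. We must show that $M\otimes R\otimes_{R^+}R\Gamma_YR^+$ has no $\mathbf P$-cohomology.

The $R^+$-module $R$ is filtered by the modules $\mathsf S^i(V\otimes L^*)\otimes R^+$. The weights of $\mathsf S^i(V\otimes L^*)$ and of $H^\bullet(\wedge^2L,\Bbbk)$ have nonnegative entries. By Hochschild–Serre, it therefore suffices to prove
$$R\Gamma(GL(L),\nabla_{GL}(\lambda)\otimes R^+)\simeq R\Gamma(\operatorname{Gr},\nabla_{GL}(\lambda))\qquad(\lambda_s\ge s-N).$$

The groups $H^0$ agree because $\operatorname{codim}Y\ge2$. The left side has no higher cohomology by (F2). For $\lambda_s\ge0$ the right side has none by Kempf vanishing. For $s-N\le\lambda_s<0$, compute it as the cohomology of a line bundle on the variety of flags of dimensions $1,\dots,s$ in $V^*$. That line bundle is acyclic on the fibres $\mathbb P^{N-s}$ of the last projection. ∎

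Let $M_\xi=R\operatorname{Ind}_{\mathbf B}^{\mathbf P}(\xi-\rho)$, and put
$$I[\xi]=H[\xi]\otimes R\langle\operatorname{tr}(\xi-\rho)\rangle,\qquad \mathcal L[\xi]=M_\xi\otimes\mathcal O_{\widehat U}\langle\operatorname{tr}(\xi-\rho)\rangle .$$
By Proposition 3.1 and properness, restriction from $\widehat{\mathcal D}$ to graded complexes on $\widehat U$ has a right adjoint $\Phi$.

**Lemma 3.5.**

1. *If $\mu\in\Pi^+$ and $\mu_s\ge0$, then $P_\mu\simeq\Phi\mathcal L[\mu+\rho]$.*
2. *If $\xi\in\Gamma\cap[-m,N-m)^s$, then $I[\xi]\in\widehat{\mathcal D}$ and $\nu I[\xi]\simeq\Phi\mathcal L[\xi]\langle-rN\rangle[rN-\dim G]$.*
3. *If $k+r=N+1$, then $\nu\simeq\langle-rN\rangle[rN-\dim G]$.*

*Proof.* (1) follows from Frobenius reciprocity and Lemma 3.4, since $-k/2\ge s-N$.

(2) Since $N-m-1\le m$, Lemma 2.1 gives $I[\xi]\in\widehat{\mathcal D}$. Let $\omega=(\det L)^{s-1}$, of weight $(1-s,\dots,1-s)$. This character gives the canonical bundle of $G/\mathbf P$, and $\omega_{\widehat U}=\omega\langle-rN\rangle$.

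By (F4), the weights of $M_\xi^*\otimes\omega\otimes\Theta$ have entries at least $-\max_a\xi_a-k/2\ge s-N$. Serre duality on $G/\mathbf P$ and Lemma 3.4 give, for $F\in\widehat{\mathcal D}$,
$$\underline{\operatorname{RHom}}(I[\xi],F)\simeq\underline{\operatorname{RHom}}_{\widehat U}(\mathcal L[\xi],F\otimes\omega_{\widehat U})\langle rN\rangle[\dim G/\mathbf P].$$
Now apply Grothendieck duality for $\widehat U\to E$, noting that $\dim\widehat U=rN-\dim\mathbf P$.

(3) Here $-k-(s-1)=s-N$, so Lemma 3.4 applies to both $\operatorname{End}\Theta$ and $\operatorname{End}\Theta\otimes\omega$. The same computation then works with any object of $\widehat{\mathcal D}$ and its restriction in place of $I[\xi]$ and $\mathcal L[\xi]$. ∎

**Lemma 3.6.** *For each $d$, the following two families generate the same category:*

* *(a) $H[\xi]$ and $H[\sigma\xi]$, for $\xi\in\Gamma\cap[-m,N-m)^s$ with $\operatorname{tr}\xi\ge d$;*
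* *(b) $H[x]$, for $x\in\Lambda$ with $|x|-2z(x)\ge d$.*

*Proof.* Both families are stable under $\sigma$. Start with $\xi$ as in (a), and apply Lemma 2.1 three times.

Using the Levi of type $GL_s$, we reduce to $\xi=(\zeta,\eta)$, where $\zeta$ has positive and $\eta$ has nonpositive entries.

Using the Levi of type $D$ acting on $\eta$, we reduce to vectors $(\zeta,u)$ with $u$ normal, $|u|\le|\eta|$, and entries in $[-m,m]$. Up to $\sigma$ we may assume $u\ge0$. Write $u=(u',u'')$, where $u'$ consists of the entries lying in $(0,N-m)$.

Using the general linear Levi acting on $(\zeta,u')$, we reduce to $x=(\zeta',u'')$. Here $\zeta'$ is strictly increasing, has entries in $(0,N-m)$, and satisfies $|\zeta'|=|\zeta|+|u'|$. Then $x\in\Lambda$ and
$$|x|-2z(x)=|\zeta|+|u'|-|u''|\ge|\zeta|-|\eta|\ge d.$$

Conversely, let $x\ge0$ be as in (b), and write $x=(\zeta',u'')$ in the same way. Apply Lemma 2.1 to the Levi of type $D$ acting on $u''$. Up to $\sigma$, the representatives can be taken to be $(\zeta',\eta)$, where $\eta$ has entries in $[-m,0]$ and $|\eta|\le|u''|$. Their trace is at least $|x|-2z(x)$. ∎

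*Proof of Theorem 3.3.* For $t>0$, the restriction of $P_\mu\langle t\rangle$ to $\widehat U$ is filtered by pull-backs from the Grassmannian, shifted by amounts $t+|\mu|-\operatorname{tr}\chi>0$. The fibre coordinates of $\pi$ have positive degree. Hence $\operatorname{RHom}(P_\mu\langle t\rangle,\Phi\pi^*\Sigma)=0$ for all $\Sigma\in D^b(\operatorname{Gr})$, that is, $\Phi\pi^*\Sigma\in\widehat{\mathcal D}_{\le0}$. By Lemma 3.5(1), the objects $\Phi\pi^*\Sigma\langle-t\rangle$ with $t\ge0$ and their $\sigma$-conjugates generate $\widehat{\mathcal D}_{\le0}$.

The $\mathcal L[\xi]$ with $\xi\in\Gamma\cap[-m,N-m)^s$ are pull-backs, and they include a twist of Kapranov's collection. That collection generates $D^b(\operatorname{Gr})$ in every characteristic [BLV], [E]. By Lemma 3.5(2), $\nu^{-1}\widehat{\mathcal D}_{\le0}$ is therefore generated by the objects
$$H[\xi]\otimes R\langle rN+d-|\rho|\rangle,\qquad d\le\operatorname{tr}\xi,$$
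and their $\sigma$-conjugates. Apply Lemma 3.6 for each $d\in sk/2+\mathbb Z$, and put $t=rN+d-|x|$. ∎

### 3.3. The Lefschetz decomposition

The object $F_x$ is even, unless $k$ is odd and $x_s<0$. Let $\mathcal E_x$ be whichever of $F_x$ and $F_x\langle1\rangle$ is even, and set $\mathcal B_i=\langle\mathcal E_x:l(x)>i\rangle\subset\mathcal D$.

**Corollary 3.7.** *$\gamma$ is an equivalence from $\langle\mathcal B_0,\mathcal B_1(1),\dots\rangle$ onto $\mathcal B$. Thus Theorem 1.2(2) holds.*

*Proof.* By graded local duality, the cone of $\operatorname{RHom}(F,F')\to\operatorname{RHom}(\gamma F,\gamma F')$ is dual, up to shift, to $\operatorname{RHom}(F',\nu F)$. Hence
$$\operatorname{RHom}(F,F')\simeq\operatorname{RHom}(\gamma F,\gamma F')\qquad(F\in\nu^{-1}\widehat{\mathcal D}_{<0},\ F'\in\widehat{\mathcal D}_{\ge0}).\tag{3.1}$$
By Theorem 3.3, $\gamma$ is fully faithful on
$$\mathcal W=\langle F_x\langle t\rangle:0\le t<rN-2z(x)\rangle .$$
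Note that $rN-2z(x)\ge r(N-m)\ge2$.

Let $J_\mu\in D^b(S(\Pi))$ be the collection dual to the $\nabla(\mu)$. Let $S_\mu\in\widehat{\mathcal D}$ be the complex $\operatorname{RHom}_G(\Theta,J_\mu)\langle|\mu|\rangle$, on which $B_{>0}$ acts by zero, and put $Z_\mu=\nu^{-1}S_\mu$. Then $\gamma Z_\mu=0$ and
$$\operatorname{RHom}(Z_\mu,P_\lambda\langle t\rangle)^*=\operatorname{RHom}(P_\lambda\langle t\rangle,S_\mu)=\begin{cases}\Bbbk&\lambda=\mu,\ t=0,\\0&\text{otherwise.}\end{cases}\tag{3.2}$$
So $Z_\mu\in\widehat{\mathcal D}_{\ge0}$, and the $S_\mu$ together with $\widehat{\mathcal D}_{<0}$ generate $\widehat{\mathcal D}_{\le0}$. Apply $\nu^{-1}$ and project to $\widehat{\mathcal D}_{\ge0}$. By Theorem 3.3,
$$\mathcal W\text{ and the }Z_\mu\text{ generate }\ \langle F_x\langle t\rangle:0\le t\le rN-2z(x)\rangle.\tag{3.3}$$

Thus $\gamma\mathcal W$ is stable under $\langle1\rangle$, so it contains $\gamma\widehat{\mathcal D}_{\ge0}$. The Koszul complex on $\mathbb P(E)$ then shows that it is all of $\gamma\widehat{\mathcal D}$. Finally, the even part of $\mathcal W$ is generated by the $\mathcal E_x(i)$ with $0\le i<l(x)$. ∎

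**Remark 3.8.** In characteristic zero the $H[x]$ are shifts of irreducible representations, and the collection is strong once these shifts are removed. In any characteristic, if $k\le n+1-r/2$, then Lemma 3.4 applies to $\operatorname{End}\Theta$ and embeds $\mathcal B$ in $D^b(\mathsf U_r)$. The second Hosono–Takagi family is the case of equality.

## 4. The sheaf of algebras $\mathscr A$ on $\mathsf S_k^*$

In characteristic two the orthogonal group of a bilinear form is not reductive. We therefore construct $\mathscr A$ from $G$ as well.

### 4.1. Clifford modules with weights in $\Pi$

Let $C$ be the Clifford algebra generated over $\Bbbk[E^*]=\mathsf S^\bullet E$ by $W$, with relations $y^2=q\circ y$. We give $W$ degree one. The algebra $C$ is free over $\Bbbk[E^*]$, and $C/EC=\wedge^\bullet W$.

Let $A$ be the largest quotient of the $(G,C)$-module $C\otimes S(\Pi)$ that is a $\Pi$-module. For every $(G,C)$-module $M$ with weights in $\Pi$ we have $\operatorname{Hom}(A,M)=M$. So $A\simeq\operatorname{End}(A)^{\rm op}$ is a graded algebra, finite over $\Bbbk[E^*]$, whose modules are exactly these $M$.

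Regrade modules by $d-\lfloor\operatorname{tr}\chi\rfloor$. Then $A$ lies in even degrees and defines a sheaf of algebras $\mathscr A$ on $\check{\mathbb P}$. Coherent $\mathscr A$-modules are the finitely generated even graded $A$-modules, modulo finite-dimensional ones.

**Theorem 4.1.**

1. *The functor $D^b(\operatorname{gr}A)\to D^b(\operatorname{gr}(G,C))$ is fully faithful.*
2. *$\mathscr A$ is a torsion-free sheaf on $\mathsf S_k^*$, equal to $\mathcal End(\wedge^\bullet(\mathcal F^{*\oplus s}))$ over $\mathsf S_k^\circ$. If $k\le n$, it is the direct image of this restriction.*

Let $\mathcal V$ be a bundle of rank $i$ with a nondegenerate symmetric bilinear form. Then $\mathcal V\otimes Q$ is a hyperbolic quadratic bundle, in every characteristic. Its Clifford algebra is $\mathcal End\,\Delta(\mathcal V)$, where $\Delta(\mathcal V)=\wedge^\bullet(\mathcal V\otimes L^*)$. The group $G$ acts on $\Delta(\mathcal V)$ through $\operatorname{Spin}(\mathcal V\otimes Q)$, with weights $(p_a-i/2)_a$, $0\le p_a\le i$.

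Let $X\subset E^*$ be the locus of forms of rank exactly $k$.

**Lemma 4.2.** *$A$ is supported on $\overline X$. Near $X$ it is $\mathcal End_{\mathcal O_X}\Delta(\mathcal F^*)$.*

*Proof.* Near a form of rank $i$, split $V^*\otimes\mathcal O=\mathcal V_1\perp\mathcal V_2$, with $\mathcal V_1$ nondegenerate of rank $i$. By Morita theory, an equivariant Clifford module has the form $\Delta(\mathcal V_1)\otimes M'$. Here $M'$ is an equivariant Clifford module for $\mathcal V_2\otimes Q$, whose action is twisted by the parity operator of $\Delta(\mathcal V_1)$.

If the product is a $\Pi$-module, every weight $\chi$ of $M'$ satisfies $|\chi_a|\le(k-i)/2$. For $i>k$ this forces $M'=0$. For $i=k$ it says that $G$ acts trivially on $M'$. Then $\mathcal V_2\otimes Q$ acts by zero, since $Q$ has no zero weight. By the Clifford relations, the entries of the form on $\mathcal V_2$ act by zero too, and they generate the ideal of $X$. Conversely, every $\mathcal O_X$-module occurs as such an $M'$. ∎

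Next we construct a complex
$$\mathsf A=(\cdots\to C\otimes J_2\to C\otimes J_1\to C\otimes S(\Pi))\tag{4.1}$$
whose homology consists of $\Pi$-modules. Each $J_i$ will be a finite-dimensional graded $G$-module, filtered by Weyl modules with highest weights outside $\Pi$.

Any finite-dimensional $G$-module is a quotient of one with a Weyl filtration, in which the factors outside $\Pi$ can be arranged to form a submodule. Since $C$ is noetherian, each finitely generated graded $(G,C)$-module thus receives a map from some $C\otimes J_i$ whose cokernel is a $\Pi$-module. Apply this to $C\otimes S(\Pi)$ and then to the successive kernels.

We have $H_0(\mathsf A)=A$. By (F3) and the dual of (F1),
$$\operatorname{RHom}_{G,C}(\mathsf A,M)=M_0$$
for every graded $A$-module $M$. So Theorem 4.1(1) follows once we prove that $H_i(\mathsf A)=0$ for $i>0$.

### 4.2. Case $k+r=n+2$

Put $\bar{\mathsf A}=\mathsf A\otimes_{\Bbbk[E^*]}\Bbbk$. Its homology consists of $\Pi$-modules, because the other weight spaces of $\mathsf A$ are acyclic, bounded above complexes of free modules.

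The Bernstein–Gelfand–Gelfand correspondence sends a $\wedge^\bullet W$-module $J$ in degree $d$ to $J\otimes R\langle d\rangle[-d]$. It identifies $\widehat{\mathcal D}$ with the category of bounded complexes of finite-dimensional graded $(G,\wedge^\bullet W)$-modules whose cohomology has weights in $\Pi$. We use the resulting t-structure on $\widehat{\mathcal D}$, for which $\langle1\rangle[-1]$ is exact.

On $\widehat{\mathcal D}$ the functor $M\mapsto M_0$ is given by tensoring with the finite-dimensional $B$-module $\Theta$. By Proposition 3.1 it is corepresented by an object $Z\in\widehat{\mathcal D}$. The complex $\bar{\mathsf A}$ corepresents the same functor, so we get a map $\bar{\mathsf A}\to Z$. Its cone is bounded above and admits no nonzero map to a shift of its top cohomology. Hence $\bar{\mathsf A}\simeq Z$.

Now $\operatorname{RHom}(M,\nu Z)=M_0^*$. Taking for $M$ the lowest cohomology of $\nu Z$ shows that $\nu Z$ lies in cohomological degrees $\ge0$. By Lemma 3.5(3), $Z$ lies in degrees $\ge-\dim G$. Therefore $\mathsf A$ is quasi-isomorphic to a minimal complex of finite free $\Bbbk[E^*]$-modules of length at most
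$$\dim G=\binom r2=\binom{N-k+1}2=\operatorname{codim}\overline X .$$

Its homology is supported on $\overline X$ by Lemma 4.2. By the acyclicity lemma [PS], $\mathsf A$ is a resolution of $A$, and $A$ is Cohen–Macaulay of dimension $\dim X$. The boundary of $X$ has codimension $r\ge2$ in $\overline X$. Hence
$$A=\Gamma(X,\mathcal End\,\Delta(\mathcal F^*)),$$
which proves Theorem 4.1 in this case.

### 4.3. Case $k+r>n+2$

Choose $\widetilde V=V\oplus V'$ of dimension $k+r-1$. Introduce an extra grading, with $V^*$ in degree $0$ and $V'^*$ in degree $1$. Construct (4.1) for $\widetilde V$ compatibly with this nonnegative grading. Its part of extra degree zero is a complex (4.1) for $V$. It is exact in positive degrees by §4.2, which proves (1).

Let $\mathfrak X_V$ be the smooth irreducible stack of triples consisting of a rank $k$ bundle $\mathcal F$, a nondegenerate symmetric form on $\mathcal F^*$, and a map $\mathcal F\to V$. The locus where the map is injective is $X$, and its complement has codimension $N-k+1$. So by §4.2, the action map
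$$A\to\Gamma(\mathfrak X_V,\mathcal End\,\Delta(\mathcal F^*))$$
is an isomorphism for $\widetilde V$. Taking the part of extra degree zero shows that it is one for $V$. This proves (2). ∎

**Remark 4.3.** Let $k=2\le n$ and $\Bbbk=\mathbb C$. Then $j_*\mathcal F$ is the direct image of a line bundle on $\mathbb P(V)\times\mathbb P(V)$. Hence $j_*\Delta(\mathcal F^*)$ is locally a sum of copies of its summands $\mathcal O$ and $j_*\det\mathcal F^*$. Thus $\mathscr A$ is Morita equivalent to the resolution in [HT1, §3.4].

## 5. HPD for $\mathsf S_k^*$ and $\mathsf T_r$

**Theorem 5.1.** *There is a $\check{\mathbb P}$-linear equivalence $D^b(\mathsf S_k^*,\mathscr A)\simeq\mathcal B^\natural$.*

We compare both sides with one singularity category.

### 5.1. The universal hyperplane

Let $w(y,b)=b(q\circ y)$, and let $\mathcal Q\subset W\times\check{\mathbb P}$ be the zero locus of $w$. Since $w$ is nonzero on each fibre, $\mathcal Q$ is flat over $\check{\mathbb P}$.

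Let $\mathcal H$ be the bounded derived category of even graded coherent modules over $(B\otimes\mathcal O_{\check{\mathbb P}})/(w)$. Sheafification gives $\gamma:\mathcal H\to D^b(\mathbf H,\mathscr B)$. In each of these settings $\delta$ denotes the inclusion of the divisor $w=0$. We have $\delta^!=\delta^*(1,1)[-1]$, and there are triangles
$$F(-1,-1)\to F\to\delta_*\delta^*F,\qquad \delta^*\delta_*F\to F\to F(-1,-1)[2].$$

**Lemma 5.2.** *Let $h$ be a contravariant exact functor with values in $D(\Bbbk)$. Suppose that, for $i\ge0$, the complexes $h(F(-i,-i))$ are uniformly bounded below and $h(\delta^*\delta_*F(-i,-i))=0$. Then $h(F)=0$.*

*Proof.* The second triangle gives $h(F)\simeq h(F(-i,-i))[-2i]$ for all $i\ge 0$. ∎

As a first application, $\operatorname{RHom}_G(\Theta,-)$ gives an equivalence
$$\{F\in D^b_{G\times\mathbb G_m}(\mathcal Q):\delta_*F\in\mathcal D_{\check{\mathbb P}}\}\simeq\mathcal H.\tag{5.1}$$
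It commutes with $\delta_*$ and $\delta^*$, so it is fully faithful by Proposition 3.1 and Lemma 5.2. A high syzygy of any module in $\mathcal H$ is the cokernel of a matrix factorization of $w$ by locally projective $B\otimes\mathcal O$-modules. Such a factorization lifts to $W\times\check{\mathbb P}$, so the functor is essentially surjective.

**Lemma 5.3.** *Suppose the categories $\mathcal C(i)$, $i\in\mathbb Z$, form a semiorthogonal decomposition of $\mathcal D$. Then*
$$\mathcal K(\mathcal C)=\{F\in\mathcal H:\delta_*F\in\mathcal C_{\check{\mathbb P}}\}$$
*maps equivalently onto the quotient $\mathcal H/\langle\delta^*\mathcal D_{\check{\mathbb P}}\rangle$.*

*Proof.* By adjunction, the sequence
$$\langle\delta^*\mathcal C(i)_{\check{\mathbb P}}:i\le0\rangle,\qquad\mathcal K(\mathcal C),\qquad\langle\delta^*\mathcal C(i)_{\check{\mathbb P}}:i\ge1\rangle$$
is semiorthogonal. It suffices to show that it generates $\mathcal H$.

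Let $F\in\mathcal H$. If the top component $F'$ of $\delta_*F$ has index $i\ge1$, pass to the cone of $\delta^*F'\to F$. This replaces the component $F'$ by a shift of $F'(-1,-1)$. If the bottom component $F''$ has index $i\le-1$, pass to the fibre of $F\to\delta^!F''$. This replaces $F''$ by a shift of $F''(1,1)$. After finitely many steps we reach $\mathcal K(\mathcal C)$. ∎

### 5.2. The HPD category

**Lemma 5.4.** *$\gamma:\mathcal K(\mathcal B_0)\to\mathcal B^\natural$ is an equivalence.*

*Proof.* For $i\le0$ we have $\mathcal B_0(i)\subset\nu^{-1}\widehat{\mathcal D}_{<0}$, because $rN-2z(x)\ge2$. So full faithfulness follows from (3.1) and Lemma 5.2.

Let $\mathcal G$ be generated by $\gamma\mathcal K(\mathcal B_0)$ and the categories $\gamma\delta^*\mathcal B_i(i)_{\check{\mathbb P}}$, $i\ge1$. We must show that $\mathcal G=D^b(\mathbf H,\mathscr B)$. Since $\mathbf H$ is a projective bundle over $\mathsf T_r$, it is enough to show that $\mathcal G$ contains $\gamma\delta^*(\mathcal B_0)_{\check{\mathbb P}}$.

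Let $Z$ be the even one of $Z_\mu\langle-2\rangle$ and $Z_\mu\langle-1\rangle$. By (3.3),
$$Z\in\langle\mathcal B_0(-1),\mathcal B_0,\mathcal B_1(1),\dots\rangle .$$
By (3.2), the components $Z''$ of these objects in $\mathcal B_0(-1)$ form a dual exceptional collection, so they generate $\mathcal B_0(-1)$.

Now $Z_\mu=\underline{\operatorname{RHom}}_{B^{\rm op}}(S_\mu^*,B)$, and $S_\mu^*\boxtimes\mathcal O$ is a complex of modules killed by $w$. Dualizing it over $(B\otimes\mathcal O)/(w)$ instead, and using change of rings, we obtain $Z\boxtimes\mathcal O\simeq\delta_*\widetilde Z$ for some $\widetilde Z\in\mathcal H$. Moreover $\gamma\widetilde Z=0$.

Run the procedure of Lemma 5.3 on $\widetilde Z$. The steps from the top use only objects of $\delta^*\mathcal B_i(i)_{\check{\mathbb P}}$ with $i\ge1$, because $\mathcal B_i\subset\mathcal B_{i-1}$. The single step from the bottom uses $\delta^*(Z''(1)\boxtimes\mathcal O(1))$. Hence the image of this last object lies in $\mathcal G$. Since $\mathcal G$ is $\check{\mathbb P}$-linear, the lemma follows. ∎

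### 5.3. Clifford sheaves

Let $\mathcal C'\subset\mathcal D$ be generated by the even objects of the forms $J\otimes R$ and $J\otimes R\langle-1\rangle$, with $J$ a $\Pi$-module. It satisfies the hypothesis of Lemma 5.3.

**Lemma 5.5.** *$D^b(\mathsf S_k^*,\mathscr A)\simeq\mathcal K(\mathcal C')$.*

*Proof.* A *Clifford sheaf* is a finitely generated graded $(G,C)$-module, taken modulo finite-dimensional ones. Equivalently, it is a sequence of $G$-equivariant coherent sheaves $\mathcal M_d$ on $\check{\mathbb P}$, with $\mathcal M_{d+2}=\mathcal M_d(1)$ and a Clifford action $W\otimes\mathcal M_d\to\mathcal M_{d+1}$.

Ext groups in the quotient are $\varinjlim_d\operatorname{Ext}^\bullet(M_{\ge d},M')$. So by Theorem 4.1(1), $D^b(\mathsf S_k^*,\mathscr A)$ is the full subcategory of complexes of Clifford sheaves whose cohomology is even and has weights in $\Pi$.

Define
$$\kappa\mathcal M=\operatorname{coker}(\mathcal M_{-1}\otimes R\langle-1\rangle\to\mathcal M_0\otimes R).$$
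The map is half of a matrix factorization of $w$, so it is injective. Thus $\kappa$ is exact, and $\kappa\mathcal M$ has a resolution on $\mathcal Q$ with terms $\mathcal M_{-i}\otimes\mathcal O_{\mathcal Q}\langle-i\rangle$, $i\ge0$.

Let $\mathcal K\subset D^b_{G\times\mathbb G_m}(\mathcal Q)$ consist of those $F$ for which $\delta_*F$ is the cone of a map
$$J\otimes R\langle-1\rangle\to F_0\otimes R,\qquad J,F_0\in D^b_G(\check{\mathbb P}).$$
Here $F_0$ is the degree zero part of $F$. We show that $\kappa$ is an equivalence from the bounded derived category of all Clifford sheaves onto $\mathcal K$. Imposing the weight and parity conditions and using (5.1) then proves the lemma.

*Full faithfulness.* Let $\mathscr C$ be the Clifford sheaf of $C$. The functor $\mathcal M\mapsto\mathcal M_0$ has the exact right adjoint $\operatorname{Co}$, with $\operatorname{Co}(J)_{-i}=\mathscr C_i^*\otimes J$. Every $\mathcal M$ embeds in $\operatorname{Co}(\mathcal M_0)$, because locally some $y\in W$ acts invertibly.

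Let $\mathscr C_i^+\subset\mathscr C_i$ be the subbundle generated by $W^{\otimes i}$. It equals $\mathscr C_i$ for $i\ge\dim W$. The Tate resolution [T] of the zero section $o:\check{\mathbb P}\to\mathcal Q$ has terms $(\mathscr C_i^+)^*\otimes\mathcal O_{\mathcal Q}\langle-i\rangle$, with differential dual to Clifford multiplication. Hence the cone of $\kappa\operatorname{Co}(J)\to o_*J$ is a finite complex of objects $\delta^*(J'\otimes R\langle-i\rangle)$ with $i\ge0$.

These objects are right orthogonal to $\mathcal K$, by adjunction. For $F\in\mathcal K$ we therefore get
$$\operatorname{RHom}(F,\kappa\operatorname{Co}J)=\operatorname{RHom}(F,o_*J)=\operatorname{RHom}(F_0,J).\tag{5.2}$$
The last equality uses $\operatorname{RHom}(F(-1,-1),o_*J)=0$, which follows from Lemma 5.2. Since $(\kappa\mathcal M)_0=\mathcal M_0$, resolving the second argument by coinduced sheaves shows that $\kappa$ is fully faithful.

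*Essential surjectivity.* Let $F\in\mathcal K$ have cohomology in degrees $\le c$. By (5.2) there is a map $F\to\kappa\operatorname{Co}(F_0)$ which is split injective on degree zero parts. Passing to its fibre raises the lower cohomological bound of the degree zero part by one. Iterating, we obtain $F\to\kappa\mathcal M$ inducing $H^i(F_0)\simeq H^i(\mathcal M_0)$ for all $i\le c$.

This map factors through $\kappa\,\tau_{\le c}\mathcal M$. The cone of the factored map has vanishing degree zero part, so its direct image has the form $J\otimes R\langle-1\rangle$. Its cohomology is killed by $w$, which forces $J=0$. ∎

*Proof of Theorems 5.1 and 1.2.* Lemmas 5.3–5.5 give $\check{\mathbb P}$-linear equivalences
$$D^b(\mathsf S_k^*,\mathscr A)\simeq\mathcal K(\mathcal C')\simeq\mathcal H/\langle\delta^*\mathcal D_{\check{\mathbb P}}\rangle\simeq\mathcal K(\mathcal B_0)\simeq\mathcal B^\natural .$$
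Total Ext spaces in $D^b(\mathbf H,\mathscr B)$ are finite-dimensional, by Proposition 3.1. Hence the same holds for simple $\mathscr A$-modules, and $\mathscr A$ has finite global dimension. By Theorem 4.1(2), it is a noncommutative resolution.

Parts (1) and (2) of Theorem 1.2 were proved in Sections 3 and 4. Since $l(x)\le sN<e$, part (3) follows from (2.1), after mutating the exceptional collections of the $\mathcal B_a$. ∎

### 5.4. Case $k+r\le n+1$

It remains to prove the "only if" part of Theorem 1.1. Let $\mathscr B'$ be any noncommutative resolution of $\mathsf T_r$, with Lefschetz blocks $\mathcal B'_i$, which is HPD to a resolution of $\mathsf S^*_k$. Then every object of its HPD category is supported over $\mathsf S_k^*$.

Suppose $k\le N-r$. Choose a form $b$ of rank $N-r+1$, so that $b\notin\mathsf S_k^*$. Let $Y_b\subset\mathsf T_r$ be the corresponding hyperplane section.

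By adjunction, the blocks $\mathcal B'_i(i)$, $i\ge1$, restrict to a semiorthogonal sequence of right admissible subcategories of $D^b(Y_b,\mathscr B')$. An object of their right orthogonal pushes forward to an object of the HPD category supported over $b$, so it is zero. Thus every object of $D^b(Y_b,\mathscr B')$ is perfect. Since $\mathscr B'$ is Azumaya on $\mathsf T_r^\circ$, the scheme $Y_b\cap\mathsf T_r^\circ$ is regular.

On the other hand, let $K\subset V$ be the image of $b$, which has codimension $r-1$. Choose $y_0\in W$ with kernel $K$ and image $v^\perp$, where $q(v)\ne0$. Then $y_0\in W^\circ$. The equation $b(q\circ y)$ is a quadratic form in $y|_K$, so it vanishes at $y_0$ together with its differential. Since $W^\circ\to\mathsf T_r^\circ$ is smooth, $Y_b$ is singular at the image of $y_0$. This contradiction completes the proof of Theorem 1.1. ∎
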